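\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The H\"ormander multiplier theorem at critical smoothness]{The multilinear H\"ormander multiplier theorem at critical smoothness: the complete range of Lorentz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $1<r<\infty$, $s>0$ and $0<p_1,\dots,p_m,t\le\infty$ for which every symbol lying in $L^r_s(\R^{mn})$ uniformly on dyadic annuli defines a bounded $m$-linear operator from $H^{p_1}\times\dots\times H^{p_m}$ to the Lorentz space $L^{p,t}$, where $1/p=\sum 1/p_i>0$. In particular, the bilinear theorem of Grafakos and Nguyen persists in weak form, with no further hypothesis on the symbol, on exactly the part of the critical boundary where $\min(p_1,p_2)<2$. There the admissible $t$ depend on $r$.
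\end{abstract}

\maketitle

\section{Introduction}

A bounded function $\sigma$ on $\R^n$ acts on Schwartz functions by $f\mapsto(\sigma\wh f\,)^\vee$, where $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Suppose that the dyadic pieces of $\sigma$, dilated to the unit annulus, are bounded in the Sobolev space $L^r_s$, with $rs>n$. The H\"ormander multiplier theorem \cite{Ho,CT,GHHN} then gives $L^p$ bounds for $1<p<\infty$ and $|1/p-1/2|<s/n$. Slav\'\i kov\'a \cite{Sl1} showed that they can fail when $|1/p-1/2|=s/n$. Under a Besov condition, Seeger \cite{Se1,Se2} had obtained limiting estimates with a Lorentz space as target.

We treat the critical case for the $m$-linear operators, $m\ge2$,
\[
T_\sigma(f_1,\dots,f_m)(x)=\int_{\R^{mn}}\sigma(\xi)\prod_{i=1}^m\wh{f_i}(\xi_i)\,e^{2\pi ix\cdot(\xi_1+\dots+\xi_m)}\,d\xi .
\]
Let $\wh\Psi$ be smooth and supported in $\{1/2\le|\xi|\le2\}\subset\R^{mn}$, with $\sum_j\wh\Psi(2^{-j}\xi)=1$ for $\xi\ne0$. Put $\sigma_j=\sigma(2^j\cdot)\wh\Psi$. Let $H^p$ be the Hardy space, with $H^p=L^p$ for $1<p\le\infty$. We ask when
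\begin{equation}\label{E}
\|T_\sigma(f_1,\dots,f_m)\|_{L^{p,t}}\le C\sup_{j\in\Z}\|\sigma_j\|_{L^r_s}\prod_{i=1}^m\|f_i\|_{H^{p_i}}
\end{equation}
holds for all bounded $\sigma$ and all Schwartz functions $f_i\in H^{p_i}$. Set $1/p_0=1-1/p$ and
\[
u=\min(r,2),\qquad \kappa=n\sum_{i=0}^m\Big(\frac1u-\frac1{p_i}\Big)_+ .
\]
Let $k$ be the number of $i\in\{1,\dots,m\}$ with $p_i\le u$, and let $1/\bar p$ be the sum of $1/p_i$ over the other $i\in\{1,\dots,m\}$. Our main result answers the question completely.

\begin{thm}\label{main}
Let $m\ge2$, $1<r<\infty$, $s>0$, $0<p_1,\dots,p_m,t\le\infty$ and $1/p=1/p_1+\dots+1/p_m>0$. Then \eqref{E} holds if and only if $s>mn/r$ and one of the following is true.

\noindent\textup{(a)} $s>\kappa$ and $t\ge p$.

\noindent\textup{(b)} $s=\kappa$, $\min(p_1,\dots,p_m)<u$, and
\begin{equation}\label{T}
\frac1t-\frac1{\bar p}\le\frac1u,\qquad (m-k)\Big(\frac1t-\frac1{\bar p}\Big)<\frac sn-\frac kr .
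\end{equation}
\end{thm}

In (b) the value $t=\infty$ is always allowed and $t=p$ never is. So for $s=\kappa>mn/r$ the strong type estimate fails, and the weak type estimate holds exactly when $\min(p_1,\dots,p_m)<u$.

Our starting point is the theorem of Grafakos and Nguyen \cite{GN}, in which $m=2$, $r\ge2$, $p_1,p_2>1$ and $s>2n/r$. In that setting
\[
\frac\kappa n=\max\Big(\frac12,\ \frac1{p_1},\ \frac1{p_2},\ 1-\frac1p,\ \frac1p-\frac12\Big).
\]
They prove the strong type estimate for $s>\kappa$ and note that it fails for $s<\kappa$. The boundary $s=\kappa$, which they leave open, behaves as follows.

\begin{cor}
Let $m=2$, $2\le r<\infty$, $1<p_1\le p_2\le\infty$, $p<\infty$ and $s=\kappa>2n/r$.

\noindent\textup{(a)} If $p_1<2$ and $p_2\le2$, then \eqref{E} holds if and only if $t\ge2$.

\noindent\textup{(b)} If $p_1<2<p_2$, then \eqref{E} holds if and only if $\frac1t\le\frac12+\frac1{p_2}$ and $\frac1t<\frac1p-\frac1r$.

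\noindent\textup{(c)} If $p_1\ge2$, then \eqref{E} fails for every $t$.
\end{cor}

The multilinear theory goes back to Tomita \cite{To}; see also \cite{GS,MT1,GHH}. After \cite{GN}, the sufficiency of Theorem \ref{main}(a) was proved for $r=2$ by Lee et al.\ \cite{LHH}, for $r\le2$ and $1<p_i<\infty$ by Chen, He, Lu, Park and Zhang \cite{CHLPZ}, and for $p_1=\dots=p_m=2$ by Grafakos, He, Honz\'\i k and Park \cite{GHHP}. Necessary conditions on $s$ appear in \cite{GHH,LHH,CHLPZ}. Known limiting results concern other hypotheses: Lorentz--Sobolev spaces with $s=mn/r$ \cite{GP}, product Sobolev spaces \cite{Pa}, a Besov condition without dilations \cite{Sl2}, and smooth symbols of critical order \cite{MT2,KMT}. We know of no earlier estimate of the form \eqref{E} with $s=\kappa$. Our contribution is part (b) and its sharpness. Part (a) follows from one step of the proof and is included for completeness.

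As in \cite{LHH,KMT}, we cut the kernel into pieces and estimate each by local averages. At $s=\kappa$ these estimates have no decay, and we sum them with two further tools. Lemma \ref{chain} gives summability along a chain of cubes on which the inputs with $p_i\le u$ keep the same mass. Lemma \ref{spec} gives square summability on the other cubes. Sections 2 and 3 contain the lemmas, Section 4 proves sufficiency, and Section 5 proves necessity.

\section{Preliminary material on dyadic cubes}

Let $M$ be the Hardy--Littlewood maximal operator, $M_vg=(M|g|^v)^{1/v}$, and $\av g_{v,Q}=(|Q|^{-1}\int_Q|g|^v)^{1/v}$. The letter $D$ denotes a large exponent. Fix a dyadic lattice $\D=\bigcup_{a\in\Z}\D_a$ in the sense of \cite{LN}, where the cubes of $\D_a$ have side $9\cdot2^a$. A \emph{pair of level} $\ell\ge0$ is $(j,Q)$ with $j\in\Z$ and $Q\in\D_{\ell-j}$. Sets of pairs are taken to be finite, and constants do not depend on them.

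Numbers $c_Q\ge0$ are \emph{Carleson} if $\sum_{Q\subset R}c_Q|Q|\lesssim|R|$ for all $R\in\D$. For $G\not\equiv0$, let $[G]_{v,Q}$ be the least power of $2$ that is at least $\sup_{R\supset Q}\av G_{v,R}$. Then $[G]_{v,Q}\le2\inf_QM_vG$. Call $Q$ a \emph{jump cube} if $[G]_{v,Q}$ exceeds its value at the parent of $Q$. For $a\ge1$, the jump cubes in $R$ with $[G]_{v,Q}=2^a[G]_{v,R}$ are disjoint and satisfy $\av G_{v,Q}>2^{a-1}\av G_{v,R}$. Their total measure is at most $2^{-(a-1)v}|R|$, so the indicator of the set of jump cubes is Carleson.

Given finitely many such quantities $[G_i]_{v_i,Q}$, the \emph{tree} of $R$ consists of the $Q\subset R$ at which they all have the same values as at $R$. Each subcube of $R$ lies in the tree of $R$ or in the tree of a jump cube inside $R$. Hence
\begin{equation}\label{tree}
\sum_{Q\in\operatorname{tree}(R)}c_Q|Q|\lesssim|R|\ \text{ for all }R\quad\Longrightarrow\quad (c_Q)\text{ is Carleson.}
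\end{equation}

For a set $\PP$ of pairs, functions $F_{j,Q}\in L^2$ supported in $Q$, and $d\in\{1,2\}$, put
\[
\N(\PP)=\Big(\sum_j\Big|\sum_{Q:(j,Q)\in\PP}F_{j,Q}\Big|^d\Big)^{1/d}.
\]

\begin{lem}\label{dom}
Let $1\le z\le\infty$ and $Y_Q\ge0$. Suppose that for every finite sequence of bounded compactly supported functions $f_{0,j}$, with $G_0=\|f_{0,j}\|_{\ell^{d'}}$, there are $c_Q\ge0$ such that
\[
\sum_{j:(j,Q)\in\PP}\Big|\int F_{j,Q}f_{0,j}\Big|\le c_QY_Q[G_0]_{2,Q}|Q| .
\]
Suppose also that $(c_Q^{z'})$ is Carleson, or $c_Q\lesssim1$ if $z=1$, uniformly in $(f_{0,j})$. Put $Y=\|Y_Q\one_Q\|_{\ell^z}$. Then $\|\N(\PP)\|_{L^{p,t}}\lesssim\|Y\|_{L^{p,t}}$ for $0<p<2$ and $0<t\le\infty$.
\end{lem}

\begin{proof}
Fix $\max(1,p)<\rho<2$. If $z=1$, let $E_Q=Q$. If $z>1$, following \cite{FJ}, let $E_Q$ be the subset of $Q$ where $\sum_{Q'\subset Q}c_{Q'}^{z'}\one_{Q'}\le C$. For large $C$ we have $|E_Q|\ge|Q|/2$. Also $\sum_Q c_Q^{z'}\one_{E_Q}(x)\le C$, as one sees from the largest $Q$ with $x\in E_Q$. By H\"older's inequality,
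\[
\sum_\PP\Big|\int F_{j,Q}f_{0,j}\Big|\lesssim\int Y\,M_2G_0\lesssim\|Y\|_\rho\|G_0\|_{\rho'} .
\]
Thus $\|\N(\PP)\|_\rho\lesssim\|Y\|_\rho$.

Apply this after discarding all cubes contained in $\{Y>\lambda\}$. This does not change $\N(\PP)$ outside that set. The new $Y$ is at most $\min(Y,\lambda)$, because the smallest remaining cube containing a given point meets $\{Y\le\lambda\}$. Hence $|\{\N(\PP)>\lambda\}|\lesssim\lambda^{-\rho}\int\min(Y,\lambda)^\rho$, and so
\[
2^{ap}|\{\N(\PP)>2^a\}|\lesssim\sum_{b\le a}2^{-(a-b)(\rho-p)}\,2^{bp}|\{Y>2^b\}| .
\]
Take $\ell^{t/p}$ norms in $a\in\Z$.
\end{proof}

Choose $\varphi_0\in C_c^\infty(\{|\xi|<1/(8m)\})$ and $\varphi_1\in C_c^\infty(\R^n\setminus\{0\})$ with $\varphi_0+\varphi_1=1$ for $|\xi|\le2$. Let $S_j$ and $\Delta_j$ have symbols $\varphi_0(2^{-j}\cdot)$ and $\varphi_1(2^{-j}\cdot)$, and let $\widetilde\Delta_j=S_j-S_{j-1}$. If $F$ has spectrum in $|\xi|\lesssim2^j$, its Peetre maximal function is $F^*(x)=\sup_y|F(y)|(1+2^j|x-y|)^{-D}$. It satisfies $|\partial^\beta F|\lesssim2^{j|\beta|}F^*$.

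Let $\|f\|_{H^p}=1$. On each cube of $\D_{-j}$, let $g_j$ equal the supremum of $(\Delta_jf)^*+(\widetilde\Delta_jf)^*$ over that cube, and let $\tilde g_j$ equal that of $(S_jf)^*$. If $p<\infty$, put
\[
U=\sup_j\tilde g_j+\Big(\sum_jg_j^2\Big)^{1/2},\qquad G=M_{p/2}U .
\]
The maximal and square function characterizations of $H^p$ \cite{FS,Pe} give $\|G\|_p\lesssim1$. If $p=\infty$, let $G$ be a large constant. In both cases
\begin{equation}\label{G}
g_j,\tilde g_j\le G,\qquad \Big(\sum_{j:\,(j,Q)\text{ is a pair}}\av{g_j}_{v,Q}^2\Big)^{1/2}\le\av G_{v,Q}\quad(0<v\le2).
\end{equation}
This is Minkowski's inequality if $p<\infty$, and the Carleson measure estimate for bounded functions \cite{FS} if $p=\infty$. Finally, if $g$ is constant on the cubes of $\D_a$ and $Q\in\D_{a+\ell}$, then
\begin{equation}\label{B}
\av g_{v,Q}\le2^{\ell n(1/\pi-1/v)}\av g_{\pi,Q}\qquad(0<\pi\le v).
\end{equation}

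The next lemma is modelled on the Davis decomposition of a martingale \cite{Da}.

\begin{lem}\label{split}
Let $1\le v\le2$, $p<v$ and $\gamma=n(1/p-1/v)$. For a pair of level $\ell$ put $\beta_{j,Q}=2^{-\ell\gamma}\av{g_j}_{v,Q}$. The pairs can be divided into \emph{diffuse} and \emph{concentrated} ones so that the following hold.

\noindent\textup{(i)} Summing over diffuse pairs of level $\ell$, we have $\|(\sum\beta_{j,Q}^2\one_Q)^{1/2}\|_p\lesssim2^{-\ell\gamma/2}$.

\noindent\textup{(ii)} Let $\mu\ge G^p$ be integrable, $\mu_Q=[\mu]_{1,Q}$ and $\omega_Q=\mu_Q|Q|$. Let $\mathcal F$ be a set of concentrated pairs such that $\omega_Q\ne\omega_R$ whenever $(j,Q),(j,R)\in\mathcal F$ and $Q\subsetneq R$. If $E$ is the union of its cubes, then
\[
\sum_{\mathcal F}\omega_Q\big(\beta_{j,Q}\mu_Q^{-1/p}\big)^v\lesssim\int_E\mu .
\]
\end{lem}

\begin{proof}
Let $\lambda_a=[U]_{p/2,Q}$ on $Q\in\D_a$, and let $\delta_a=\lambda_a\one_{\{\lambda_a>\lambda_{a+1}\}}$. The nonzero values $\delta_a(x)$ are distinct powers of $2$, at most $2G(x)$. So $\sum_a\delta_a^p\lesssim G^p$. Since $g_j\le\lambda_{-j}$,
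\[
g_j\le\min(g_j,\lambda_{\ell-j})+\sum_{0\le a<\ell}\delta_{a-j}.
\]
Call a pair diffuse if $\av{g_j}_{v,Q}\le2\av{\min(g_j,\lambda_{\ell-j})}_{v,Q}$, and concentrated otherwise.

(i) Fix $x$ and consider the $j$ for which $\lambda_{\ell-j}(x)$ has a given value $\lambda$. Let $j^*$ be the largest. The $g_j$ with $j\le j^*-\ell$ are constant on the cube of $\D_{\ell-j^*}$ containing $x$, so their squares sum to at most $\lambda^2$. At most $\ell$ other indices remain. Summing over $\lambda$ gives
\[
\sum_j\min(g_j,\lambda_{\ell-j})^2\lambda_{\ell-j}^{p-2}\lesssim(\ell+1)G^p .
\]
Therefore $V=(\sum\beta_{j,Q}^2\lambda_{\ell-j}^{p-2}\one_Q)^{1/2}$ satisfies $\|V\|_2\lesssim(\ell+1)^{1/2}2^{-\ell\gamma}$. The function in (i) is at most $V(2G)^{1-p/2}$, and H\"older's inequality applies.

(ii) For concentrated pairs, $\beta_{j,Q}\le2^{1-\ell\gamma}\sum_{0\le a<\ell}\av{\delta_{a-j}}_{v,Q}$. For fixed $a$,
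\[
\sum_{\mathcal F,\ \ell>a}\omega_Q\mu_Q^{-v/p}2^{-\ell\gamma v}\av{\delta_{a-j}}_{v,Q}^v
\approx\sum_j\int_E\delta_{a-j}(x)^v\sum_{\substack{Q\ni x,\ \ell>a\\(j,Q)\in\mathcal F}}(2^{jn}\omega_Q)^{1-v/p}\,dx .
\]
In the inner sum the $\omega_Q$ are distinct elements of $9^n2^{\Z}$, and $\omega_Q\ge\int_QG^p\gtrsim2^{(a-j)n}\delta_{a-j}(x)^p$. So the right side is $\lesssim2^{-a\gamma v}\sum_j\int_E\delta_{a-j}^p\lesssim2^{-a\gamma v}\int_E\mu$. Sum in $a$ by Minkowski's inequality.
\end{proof}

\section{Multilinear estimates on one annulus}

Fix $j$ with $\|\sigma_j\|_{L^r_s}\le1$. Write its inhomogeneous Littlewood--Paley decomposition as $\sigma_j=\sum_{\ell\ge0}2^{-\ell s}\tau_{\ell}$, where $\tau_\ell=\tau_{j,\ell}$. Then
\begin{equation}\label{W}
\operatorname{supp}\tau_\ell^\vee\subset\{|y|\le2^{\ell+1}\},\qquad \|(1+|\xi|)^DW\|_r\lesssim1,\quad W=\Big(\sum_\ell|\tau_\ell|^2\Big)^{1/2}.
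\end{equation}
For $|\xi|\le4$ the bound is the Littlewood--Paley inequality. For $|\xi|>4$ the support of $\sigma_j$ gives rapid decay in $2^\ell|\xi|$. In this section we use only \eqref{W}.

Put $\xi_0=-\xi_1-\dots-\xi_m$ and, for $\Phi_i\ge0$,
\[
\I_\ell(\Phi_0,\dots,\Phi_m)=2^{-\ell n(1/u-1/2)}\int_{\R^{mn}}|\tau_\ell(\xi)|\prod_{i=0}^m\Phi_i(\xi_i)\,d\xi .
\]
From now on $p_1\le\dots\le p_m$, and $1/p_*=\sum_{i=1}^k1/p_i$. If $p<2$, then
\begin{equation}\label{kappa}
\frac\kappa n=\frac1{p_*}+\frac{m-k}u-\frac1{u'} .
\end{equation}

\begin{lem}\label{chain}
Suppose that $p_1<u$ and
\begin{equation}\label{q}
u\le q\le r,\qquad \frac{m-k}q<\frac\kappa n-\frac kr,\qquad (m-k)\Big(\frac1u-\frac1q\Big)\le\frac1{u'} .
\end{equation}
There are $w_1,\dots,w_k\in(1,\infty]$ with $1/w_i+1/p_i\ge1$, strictly if $p_i<u$, that have the following property. If $\|\Phi_i\|_{w_i}\le1$ for $1\le i\le k$, then
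\[
y_\ell=\sup\big\{\I_\ell(\Phi_0,\dots,\Phi_m):\ \|\Phi_0\|_2\le1,\ \|\Phi_i\|_{u'}\le1\text{ for }i>k\big\}
\]
satisfies $\sum_\ell y_\ell^q\lesssim1$.
\end{lem}

\begin{proof}
Put
\[
L_i=\max\Big(1-\frac1{p_i},\frac1q-\frac1r\Big)\le\frac1{u'},\qquad B=\frac k{r'}-\frac1{u'}+(m-k)\Big(\frac1u-\frac1q\Big).
\]
By \eqref{kappa} and \eqref{q}, $\sum_{i=1}^k(1-1/p_i)<B\le k/r'$. We choose $1/w_i\in[L_i,1/r']$ with sum $B$. If $\sum L_i<B$, take $1/w_i=(1-\theta)L_i+\theta/r'$ with the appropriate $\theta\in(0,1]$. Otherwise some index has $L_i=1/q-1/r>1-1/p_i$, and then
\[
B\le\sum L_i\le\frac1u-\frac1r+\frac{k-1}{u'}\le B .
\]
Equality forces $p_i=u$ for every other $i\le k$, and we take $1/w_i=L_i$. In both cases the required strict inequalities hold.

\emph{Case I: $r\ge2$.} Let $1/\rho=1/q-1/r$ and $1/z_i=1/w_i-1/\rho\in[0,1/q']$. For $1\le i\le k$, factor $\Phi_i=\Phi_i'\Phi_i''$ with $\|\Phi_i'\|_\rho\le1$ and $\|\Phi_i''\|_{z_i}\le1$. Since $\sum1/z_i+(m-k+1)/2=m/q'$, Young's convolution inequality gives
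\[
\Big\|\Phi_0(\xi_0)\prod_{i=1}^k\Phi_i''(\xi_i)\prod_{i>k}\Phi_i(\xi_i)\Big\|_{L^{q'}(\R^{mn})}\le1 .
\]
Hence $y_\ell\le\|\tau_\ell\prod_{i=1}^k\Phi_i'\|_q$. As $q\ge2$, we get $\|y\|_{\ell^q}\le\|W\prod_{i=1}^k\Phi_i'\|_q\lesssim1$ from \eqref{W} and H\"older's inequality.

\emph{Case II: $r<2$.} Now $q=r$ and $B=(k-1)/r'$. Use $\xi_0$ and $\xi'=(\xi_2,\dots,\xi_m)$ as coordinates. By Young's inequality, $\|\prod_{i=1}^m\Phi_i\|_{L^{r'}(d\xi')}\le1$ for every $\xi_0$. The inequalities of H\"older and Minkowski give
\[
y_\ell^r\le\int\big(2^{-\ell n(1/r-1/2)}\|\tau_\ell(\cdot,\xi')\|_2\big)^r\,d\xi' .
\]
The sequence form of Jawerth's embedding \cite{Ja,Vy} states that
\[
\sum_\ell\big(2^{-\ell n(1/r-1/2)}\|\phi_\ell\|_2\big)^r\lesssim\big\|\sup_\ell|\phi_\ell|\big\|_r^r
\]
if $\phi_\ell$ is constant on the standard dyadic cubes of side $2^{-\ell}$ in $\R^n$. By the support condition in \eqref{W}, $|\tau_\ell(\cdot,\xi')|$ has such a majorant $\phi_\ell\lesssim M(W(\cdot,\xi'))$. Thus $\sum y_\ell^r\lesssim\|W\|_r^r$.
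\end{proof}

Below, $\chi_Q$ and $\eta_Q$ are supported in $Q$ and are obtained from two fixed smooth functions by translating and dilating to $Q$.

\begin{lem}\label{spec}
Let $r>2$, $2<w<\infty$, $1/w<m/2-m/r$ and $J=\{0,2,\dots,m\}$. Given $F_i\in L^2_{\rm loc}$, $i\in J$, put $\Phi_{i,Q}=|Q|^{-1/2}|\wh{\chi_QF_i}|$, with $\eta_Q$ in place of $\chi_Q$ for $i=0$. For $Q\in\D_\ell$, $\ell\ge0$, let
\[
b_Q=\sup_{\|\Phi\|_w\le1}\I_\ell(\Phi_{0,Q},\Phi,\Phi_{2,Q},\dots,\Phi_{m,Q}).
\]
If $\mathcal T$ is a finite set of such cubes and $\av{F_i}_{2,Q}\le1$ for all $Q\in\mathcal T$ and $i\in J$, then $\sum_{Q\in\mathcal T}b_Q^2|Q|\lesssim|\bigcup\mathcal T|$.
\end{lem}

\begin{proof}
We may assume that $\mathcal T$ has a single maximal cube $R$. Put $\varrho_i=|R|^{-1}M(|\wh{\one_RF_i}|^2)$. Then $\|\varrho_i\|_{L^{1,\infty}}\lesssim1$, so by Kolmogorov's inequality
\begin{equation}\label{Kol}
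\int_{\R^n}\varrho_i(\zeta)^a(1+|\zeta|)^{-n-1}d\zeta\lesssim1\qquad(0<a<1).
\end{equation}
Fix $\zeta$ and $Q_1\in\D_\ell$. The numbers $\wh{\chi_QF}(\zeta)$, $Q\in\D_\ell$, are Fourier coefficients of the periodization of $\wh{\chi_{Q_1}}(\cdot)\wh F(\zeta-\cdot)$. By Parseval's identity and the Cauchy--Schwarz inequality, their squared moduli sum to at most $C|\wh{\chi_{Q_1}}|*|\wh F|^2(\zeta)\lesssim M(|\wh F|^2)(\zeta)$. Taking $F=\one_RF_i$, we get
\begin{equation}\label{Par}
\sum_{Q\in\D_\ell,\ Q\subset R}|Q|\,\Phi_{i,Q}^2\lesssim|R|\,\varrho_i\qquad\text{for every }\ell .
\end{equation}

Use $(\xi_i)_{i\in J}$ as coordinates and put $P=\prod_{i\in J}(1+|\xi_i|)^{n+1}$. Let $\Omega_i$ be the set where $\varrho_i(\xi_i)=\min_{i'\in J}\varrho_{i'}(\xi_{i'})$. Choose $a>0$ with $1-m(1-2/r)<a<1-2/w$. If $\|\Phi\|_w\le1$, then
\[
\int\varrho_i(\xi_i)^aP^{-1}\Phi(\xi_1)^2\prod_{i'\in J\setminus\{i\}}\Phi_{i',Q}(\xi_{i'})^2\,d\xi\lesssim1 .
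\]
To see this, integrate first in $\xi_i$, using H\"older's inequality with exponent $w/2$ and \eqref{Kol}. The Cauchy--Schwarz inequality on each $\Omega_i$ now gives $b_Q^2\lesssim\sum_{i\in J}\int_{\Omega_i}|\tau_\ell|^2\Phi_{i,Q}^2\varrho_i^{-a}P$. By \eqref{Par},
\[
\frac1{|R|}\sum_{\mathcal T}b_Q^2|Q|\lesssim\int W^2P\prod_{i\in J}\varrho_i^{(1-a)/m}\le\|WP\|_r^2\,\Big\|P^{-1}\prod_{i\in J}\varrho_i^{(1-a)/m}\Big\|_{(r/2)'} .
\]
This is bounded by \eqref{W} and \eqref{Kol}, since $(1-a)/m<1-2/r$.
\end{proof}

\begin{lem}\label{bern}
Let $0\le h\le\ell$, $R\in\D_\ell$, $1\le v\le2$, $1<w\le v'$ and $p>0$. Let $F$ have spectrum in $|\xi|\lesssim2^{-h}$. There is a function $\Phi$ such that $|R|^{-1/p}|\wh{\chi_QF}|\le\Phi$ for all $Q\subset R$, and
\[
\|\Phi\|_w\lesssim2^{-hn(1/w+1/p-1)}\,2^{-(\ell-h)n(1/p-1/v)}\av{F^*}_{v,R}.
\]
\end{lem}

\begin{proof}
Take $\chi=1$ on $R$, supported within distance $2^h$ of $R$, with $|\partial^\beta\chi|\lesssim2^{-h|\beta|}$. The values of $F^*$ at points within distance $2^h$ are comparable, so $\|\partial^\beta(\chi F)\|_v\lesssim2^{-h|\beta|}\|F^*\|_{L^v(R)}$. By the inequalities of H\"older and Hausdorff--Young,
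\[
\|\wh{\chi F}\|_w\lesssim2^{-hn(1/w-1/v')}\|(1+2^h|\xi|)^{n+1}\wh{\chi F}\|_{v'}\lesssim2^{-hn(1/w-1/v')}\|F^*\|_{L^v(R)} .
\]
Since $\wh{\chi_QF}=\wh{\chi_Q}*\wh{\chi F}$, we can take $\Phi=C|R|^{-1/p}M(\wh{\chi F})$.
\end{proof}

\section{The proof of the main result: sufficiency}

Normalize $\sup_j\|\sigma_j\|_{L^r_s}=1$ and $\|f_i\|_{H^{p_i}}=1$. In case (b) we have $p<2$. In case (a) it suffices to take $t=p$, and we may again assume $p<2$. Indeed, if $p\ge2$ then $p_m>2$, and we pass to the transpose in the last variable. This exchanges $p_0$ and $p_m$, so it preserves $\kappa$. It changes $\sigma$ by an invertible linear substitution, which preserves the hypothesis.

\subsection{The decomposition}
By Fatou's lemma we may restrict all sums over scales and cubes to finite sets. In the term of $T_\sigma$ with symbol $\sigma_j(2^{-j}\cdot)$, replace $f_i$ by $S_jf_i+\Delta_jf_i$. Then $T_\sigma(f_1,\dots,f_m)$ is a sum, over nonempty $\mathcal H\subset\{1,\dots,m\}$, of expressions $\sum_jF_j$, where
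\[
F_j=T_{\sigma_j(2^{-j}\cdot)}(f_{1,j},\dots,f_{m,j}),\qquad f_{i,j}=\begin{cases}\Delta_jf_i,&i\in\mathcal H,\\ S_jf_i,&i\notin\mathcal H.\end{cases}
\]
Fix $\mathcal H$. Let $d=2$ if $|\mathcal H|=1$, and $d=1$ otherwise. Then
\[
\Big\|\sum_jF_j\Big\|_{L^{p,t}}\lesssim\big\|\,\|F_j\|_{\ell^d}\big\|_{L^{p,t}} .
\]
For $d=2$ the spectrum of $F_j$ lies in $2^{j-2}\le|\xi|\le m2^{j+1}$, and this is the Littlewood--Paley inequality for such sums. Its Lorentz form follows from the $H^p(\ell^2)\to H^p$ bounds by real interpolation \cite{FRS}, together with the maximal inequalities of Peetre and Fefferman--Stein.

Take a dyadic lattice with sides $2^a$, and for each of its cubes $Q_0$ put $Q=9Q_0$. Choose $\eta_Q$ supported in $3Q_0$ and forming a partition of unity in each generation. Choose $\chi_Q=1$ on $7Q_0$. The triples of the cubes of a dyadic lattice form $3^n$ dyadic lattices \cite{LN}, so the cubes $Q$ form $9^n$ of them. We treat one, $\D$, at a time. For a pair of level $\ell$ put
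\[
F_{j,Q}=2^{-\ell s}\eta_Q\,T_{\tau_{j,\ell}(2^{-j}\cdot)}(f_{1,j},\dots,f_{m,j}).
\]
It suffices to bound $\|\N(\PP)\|_{L^{p,t}}$ for every finite set $\PP$ of pairs.

Let $f_{0,j}$ and $G_0$ be as in Lemma \ref{dom}. Put $g_{0,j}=|f_{0,j}|$ and $\Lambda_{j,Q}=\int F_{j,Q}f_{0,j}$. For $i\ge1$, let $g_{i,j}$ be the majorant of $f_{i,j}$ from Section 2, and let $G_i$ be the function $G$ associated with $f_i$. By \eqref{W}, we may replace $f_{i,j}$ by $\chi_Qf_{i,j}$ in $F_{j,Q}$. So \eqref{kappa} gives
\begin{equation}\label{loc0}
|\Lambda_{0,Q}|\lesssim2^{-\ell(s-\kappa)}|Q|\,\I_\ell(\Phi_{0,Q},\dots,\Phi_{m,Q}),
\end{equation}
where $\Phi_{0,Q}=|Q|^{-1/2}|\wh{\eta_Qf_{0,0}}|$ and $\Phi_{i,Q}=|Q|^{-1/\min(p_i,u)}|\wh{\chi_Qf_{i,0}}|$ for $i\ge1$. Estimates for $j\ne0$ follow by dilation.

\subsection{A single level, and part (a)}

\begin{lem}\label{one}
Let all pairs in $\PP$ have the same level, and suppose that
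\[
|\Lambda_{j,Q}|\le|Q|\av{g_{0,j}}_{2,Q}\prod_{i=1}^m\alpha_{i,Q}.
\]
Assume for each $i$ that either $\alpha_{i,Q}=\av{g_{i,j}}_{\pi_i,Q}$ with $\pi_i<\min(p_i,2)$, or $p_i<\infty$ and $\|(\sum_Q\alpha_{i,Q}^2\one_Q)^{1/2}\|_{p_i}\le1$. Then $\|\N(\PP)\|_p\lesssim1$.
\end{lem}

\begin{proof}
Here $Q$ determines $j$. By \eqref{G}, $\sup_Q\alpha_{i,Q}\one_Q$ is bounded in $L^{p_i}$ for each $i$, and $\alpha_{0,Q}=\av{g_{0,j}}_{2,Q}/[G_0]_{2,Q}$ is at most $1$.

Select two indices from $\mathcal H$ if $d=1$, and the two indices of $\mathcal H\cup\{0\}$ if $d=2$. If a selected $i\ge1$ has $p_i<\infty$, then $(\sum_Q\alpha_{i,Q}^2\one_Q)^{1/2}$ is bounded in $L^{p_i}$, by hypothesis or by the Fefferman--Stein inequality. For any other selected index, $(\alpha_{i,Q}^2)$ is Carleson. For $p_i=\infty$ this follows from \eqref{G}. For $i=0$ it follows from \eqref{tree} and $\sum_j\int_Rg_{0,j}^2\le[G_0]_{2,R}^2|R|$.

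Suppose that $e$ of the selected indices are of this Carleson kind. Put their factors, and $\alpha_{0,Q}$ in any case, into $c_Q$. Put the remaining factors into $Y_Q$. Lemma \ref{dom} with $1/z'=e/2$ and H\"older's inequality complete the proof.
\end{proof}

To prove (a), choose $\pi_i<\min(p_i,u)$ so that the value $\kappa'$ of $\kappa$ for the exponents $\pi_i$ lies in $(mn/r,s)$. Use \eqref{loc0}, Lemma \ref{chain} with $k=m$ and $q=u$, and Lemma \ref{bern} with $h=0$ and $v=\max(1,\pi_i)$, all for the exponents $\pi_i$. With \eqref{B} this gives
\[
|\Lambda_{j,Q}|\lesssim2^{-\ell(s-\kappa')}|Q|\av{g_{0,j}}_{2,Q}\prod_{i=1}^m\av{g_{i,j}}_{\pi_i,Q}.
\]
Apply Lemma \ref{one} and sum in $\ell$.

\subsection{Part (b): reduction to concentrated pairs}
We first choose $q$ satisfying \eqref{q} and $1/t\le1/q+1/\bar p$. If $(m-k)/u<s/n-k/r$, take $q=u$. Otherwise $k<m$, and $(m-k)/q_0=s/n-k/r$ defines $q_0\in[u,r)$. By \eqref{kappa},
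\[
(m-k)\Big(\frac1u-\frac1{q_0}\Big)=\frac1{u'}-\Big(\frac1{p_*}-\frac kr\Big)<\frac1{u'} .
\]
By \eqref{T}, any $q$ slightly larger than $q_0$ will do. Fix the $w_i$ of Lemma \ref{chain}.

If $1\le p_1<u\le p_2$, we need one more exponent. In that case $s>mn/r$ reads $1-1/p_1<m/u-m/r$, which forces $r>2$. We fix $w$ with
\begin{equation}\label{w}
1-1/p_1<1/w<\min(1/2,\ m/2-m/r).
\end{equation}

Let $I=\{i\ge1:p_i<u\}$. For $i\in I$, take $v_i=1$ if $p_i<1$. Otherwise take $v_i\in(p_i,u)$ so close to $p_i$ that $w_i\le v_i'$, and $w\le v_1'$ when $w$ is defined. Put $\gamma_i=n(1/p_i-1/v_i)$. For the other indices put $\gamma_i=0$, with $v_0=2$ and $v_i=u$ for $i\ge1$.

For $i\in I\setminus\mathcal H$, substitute
\[
S_jf_i=\sum_{h=0}^{\ell-1}\widetilde\Delta_{j-h}f_i+S_{j-\ell}f_i
\]
in the terms of level $\ell$. This produces two kinds of sums. A \emph{main sum} is indexed by integers $h_i\ge0$, $i\in I\setminus\mathcal H$. Its inputs for these $i$ are $\widetilde\Delta_{j-h_i}f_i$, and its levels exceed these $h_i$. A \emph{remainder sum} has a single level $\ell$ and at least one input $S_{j-\ell}f_i$, for which we set $h_i=\ell$. There are at most $(\ell+1)^m$ remainder sums of level $\ell$. Put $h_i=0$ for $i\notin I\setminus\mathcal H$.

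Fix one of these sums and keep the notation $f_{i,j},g_{i,j},\Lambda_{j,Q}$ for it. Put
\[
\alpha_{i,j,Q}=2^{-(\ell-h_i)\gamma_i}\av{g_{i,j}}_{v_i,Q},\qquad \delta=2^{-\varepsilon\sum h_i},
\]
where $\varepsilon>0$ is small. Let $(j,R)$ be a pair. In \eqref{loc0}, use Lemma \ref{bern} for $1\le i\le k$ and the Hausdorff--Young inequality for the other indices. Lemma \ref{chain} then gives numbers $y_\ell(j,R)$, independent of $f_{0,j}$ and with $\sum_\ell y_\ell(j,R)^q\lesssim1$, such that
\begin{equation}\label{loc1}
|\Lambda_{j,Q}|\le\delta\,y_\ell(j,R)\,|Q|\Big(\frac{|R|}{|Q|}\Big)^{1/p_*}\alpha_{0,j,Q}\prod_{i=1}^k\alpha_{i,j,R}\prod_{i>k}\alpha_{i,j,Q}
\end{equation}
for all pairs $(j,Q)$ of level $\ell$ with $Q\subset R$. In particular,
\begin{equation}\label{loc2}
|\Lambda_{j,Q}|\lesssim\delta|Q|\prod_{i=0}^m\alpha_{i,j,Q}.
\end{equation}

Given $\varepsilon'>0$, \eqref{B} gives $\alpha_{i,j,Q}\le2^{\varepsilon'\ell}\av{g_{i,j}}_{\pi_i,Q}$ for $i\ge1$, if $\pi_i$ is slightly less than $\min(p_i,u)$. By \eqref{loc2} and Lemma \ref{one}, a remainder sum therefore contributes $O(2^{-\varepsilon\ell/2})$ in $L^p\subset L^{p,t}$.

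In a main sum, $\alpha_{i,j,Q}$ for $i\in I$ is the number $\beta_{j-h_i,Q}$ of Lemma \ref{split} for $f_i$. Consider the pairs of level $\ell$ for which $(j-h_i,Q)$ is diffuse for $f_i$. By Lemmas \ref{split}(i) and \ref{one}, they contribute $O(\delta2^{-(\ell-h_i)\gamma_i/2}2^{m\varepsilon'\ell})$. For small $\varepsilon'$ this is $O(\delta^{1/2}2^{-\varepsilon'\ell})$.

Bounds with geometric decay can be summed in any quasi-normed space. It remains to prove
\begin{equation}\label{goal}
\|\N(\PP)\|_{L^{p,t}}\lesssim\delta
\end{equation}
for a main sum, when $(j-h_i,Q)$ is concentrated for $f_i$ for all $i\in I$ and $(j,Q)\in\PP$.

\subsection{Part (b): the concentrated pairs}
Put $\mu=\sum_{i=1}^kG_i^{p_i}$, so that $\|\mu\|_1\lesssim1$. Let $\mu_Q$ and $\omega_Q$ be as in Lemma \ref{split}. If $Q\subset R$, then
\[
|Q|\sup_{R'\supset Q}\av\mu_{1,R'}\le|R|\sup_{R'\supset R}\av\mu_{1,R'},
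\]
so $\omega_Q\le\omega_R$. Define
\[
\theta_{i,j,Q}=\alpha_{i,j,Q}\,\mu_Q^{-1/p_i}\quad(1\le i\le k),\qquad \nu_{i,Q}=[G_i]_{v_i,Q}\quad(i\notin I).
\]
By \eqref{G} and \eqref{B},
\begin{equation}\label{theta}
\theta_{i,j,Q}\le\omega_Q^{-1/p_i}\|g_{i,j}\|_{L^{p_i}(Q)}\le1,\qquad \alpha_{i,j,Q}\le\nu_{i,Q}\quad(i\notin I).
\end{equation}
Fix an index $i^*\ne1$ by taking $i^*=0$ if $d=2$, and $i^*\in\mathcal H$ if $d=1$. The square sum inequality in \eqref{G} holds for $g_{i^*,j}$ and $G_{i^*}$.

To obtain \eqref{goal} it suffices to find $z\in[1,q]$ with $z>p_*$, numbers $\vartheta_Q$ independent of $(f_{0,j})$, and $c_Q$ as in Lemma \ref{dom}, such that
\begin{equation}\label{crit}
\sum_{j:(j,Q)\in\PP}|\Lambda_{j,Q}|\lesssim\delta\,c_Q\vartheta_Q\,|Q|\,\mu_Q^{1/p_*}\nu_{0,Q}\prod_{i>k}\nu_{i,Q},\qquad\sum_Q\omega_Q\vartheta_Q^z\lesssim1 .
\end{equation}
Indeed, Lemma \ref{dom} then applies with
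\[
Y\lesssim\delta\Big(\sum_Q\vartheta_Q^z\mu_Q\one_Q\Big)^{1/z}\cdot(M\mu)^{1/p_*-1/z}\cdot\prod_{i>k}M_uG_i .
\]
The three factors are bounded in $L^z$, in $L^{\rho,\infty}$ with $1/\rho=1/p_*-1/z$, and in $L^{\bar p}$. Since $1/t\le1/z+1/\bar p$, H\"older's inequality for Lorentz spaces gives $\|Y\|_{L^{p,t}}\lesssim\delta$.

Let $\mathcal S$ be the set of jump cubes of $\mu_Q$. Splitting $\PP$ in two, we may assume that all of its cubes lie in $\mathcal S$, or that none does.

\medskip
\textbf{Case I: all cubes lie in $\mathcal S$.} Take $z=q$ and $c_Q=\one_{\mathcal S}(Q)$. Assign each cube $Q$ of $\PP$ to the largest cube $R\supset Q$ of $\PP$ with $\omega_R=\omega_Q$. Let $\mathcal C_R$ be the set of cubes assigned to $R$. Each $Q\in\mathcal C_R$ is a jump cube, so $\int_Q\mu>\omega_R/2\ge\frac12\int_R\mu$. No two such cubes are disjoint, so $\mathcal C_R$ is a chain.

Let $R_j$ be the largest cube of $\mathcal C_R$ with $(j,R_j)\in\PP$, when there is one. For $Q\in\mathcal C_R$ we have $\mu_Q|Q|=\mu_{R_j}|R_j|$. So \eqref{loc1} gives
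\[
|\Lambda_{j,Q}|\le\delta\,y_\ell(j,R_j)\,|Q|\,\mu_Q^{1/p_*}\alpha_{0,j,Q}\prod_{i=1}^k\theta_{i,j,R_j}\prod_{i>k}\alpha_{i,j,Q}.
\]
If $1\le i^*\le k$, then $\theta_{i^*,j,R_j}\le\omega_R^{-1/p_{i^*}}\|g_{i^*,j}\|_{L^{p_{i^*}}(R)}$, which has $\ell^2$ norm in $j$ at most $1$ by \eqref{G}. Otherwise $\alpha_{i^*,j,Q}$ has $\ell^2$ norm at most $\nu_{i^*,Q}$. Let $v=v_1<u$. By the Cauchy--Schwarz inequality in $j$, the first part of \eqref{crit} holds with
\[
\vartheta_Q=\Big(\sum_{j:(j,Q)\in\PP}\big(y_\ell(j,R_j)\,\theta_{1,j,R_j}\big)^v\Big)^{1/v}.
\]
For fixed $j$ the cubes of a chain have different levels. Since $q\ge v$, Minkowski's inequality gives
\[
\sum_{Q\in\mathcal C_R}\vartheta_Q^q\lesssim X_R^{q/v},\qquad X_R=\sum_j\theta_{1,j,R_j}^v .
\]
The pairs $(j-h_1,R_j)$, over all chains, satisfy the hypothesis of Lemma \ref{split}(ii), because nested cubes with equal $\omega$ belong to the same chain. Applied to one chain, that lemma gives $\omega_RX_R\lesssim\int_R\mu\le\omega_R$, so $X_R\lesssim1$. Applied to all chains, it gives
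\[
\sum_Q\omega_Q\vartheta_Q^q\lesssim\sum_R\omega_RX_R\lesssim1 .
\]

\medskip
\textbf{Case II: no cube lies in $\mathcal S$.} If $Q\notin\mathcal S$, the value of $\omega$ at its parent is $2^n\omega_Q$. So $\omega_Q<\omega_R$ whenever $Q\subsetneq R$, and Lemma \ref{split}(ii) gives
\begin{equation}\label{ns}
\sum_\PP\omega_Q\theta_{i,j,Q}^{v_i}\lesssim1\qquad(i\in I).
\end{equation}
If $p_1<1$, take $\vartheta_Q=\sum_j\theta_{1,j,Q}$. If $p_1\ge1$ and $p_2<u$, take $\vartheta_Q=\sum_j\theta_{1,j,Q}\theta_{2,j,Q}$, which is at most $\sum_j(\theta_{1,j,Q}^{v_1}+\theta_{2,j,Q}^{v_2})$. In both situations $p_*<1$, and \eqref{crit} holds with $z=1$ and $c_Q=1$, by \eqref{loc2}, \eqref{theta} and \eqref{ns}.

There remains $1\le p_1<u\le p_2$. Here $u=2<r$ and $w$ satisfies \eqref{w}. Take $z=v_1\in(1,2)$ and $\vartheta_Q=\|\theta_{1,j,Q}\|_{\ell^z_j}$. The second part of \eqref{crit} is \eqref{ns}. Let $b_{j,Q}$ be the numbers of Lemma \ref{spec} for $\sigma_j$ and the functions $f_{i,j}$, $i\in J$, after dilation to $j=0$. By \eqref{loc0} and Lemma \ref{bern}, $|\Lambda_{j,Q}|\lesssim\delta|Q|\alpha_{1,j,Q}b_{j,Q}$. Also $\nu_{i,Q}\lesssim\mu_Q^{1/2}$ for $2\le i\le k$. So the first part of \eqref{crit} holds with
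\[
c_Q=\|b_{j,Q}\|_{\ell^{z'}_j}\Big/\prod_{i\in J}\nu_{i,Q}.
\]

We check by \eqref{tree} that $(c_Q^{z'})$ is Carleson. Consider the tree of $R$ for the quantities $\nu_{i,Q}$, $i\in J$. By homogeneity assume $\nu_{i,R}=1$ for $i\in J$. For $a\ge0$, let $\mathcal T_{j,a}$ be the set of $Q$ in this tree with $(j,Q)\in\PP$ and $2^{-a-1}<\alpha_{i^*,j,Q}\le2^{-a}$. Its union has measure at most $2^{2a+2}\int_Rg_{i^*,j}^2$. Apply Lemma \ref{spec} to $\mathcal T_{j,a}$, and also to each of its cubes separately. This gives
\[
\sum_{\mathcal T_{j,a}}b_{j,Q}^2|Q|\lesssim\int_Rg_{i^*,j}^2,\qquad b_{j,Q}\lesssim2^{-a}\quad\text{on }\mathcal T_{j,a}.
\]
Only those $j$ occur for which $(j,R)$ is a pair. Since $z'>2$, \eqref{G} yields
\[
\sum_{Q\in\operatorname{tree}(R)}c_Q^{z'}|Q|\lesssim\sum_{a\ge0}2^{-a(z'-2)}\sum_j\int_Rg_{i^*,j}^2\lesssim|R| .
\]
This proves \eqref{goal}, and with it the sufficiency in Theorem \ref{main}. \qed

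\section{The proof of the main result: necessity}

Assume \eqref{E}, and write $e(x)=e^{2\pi ix}$. Recall that the $H^p$ and $L^p$ norms are equivalent for functions with spectrum in a fixed annulus.

We need two Sobolev estimates. Let $N_{\ell+1}\ge2N_\ell$ and $N_1\gtrsim1$. Suppose that $\|\partial^\beta\sigma^\ell\|_r\lesssim a_\ell N_\ell^{|\beta|-s}$ for $|\beta|\le\lfloor s\rfloor+1$. Then
\begin{equation}\label{sob}
\Big\|\sum\sigma^\ell\Big\|_{L^r_s}\lesssim\|a\|_{\ell^u},\qquad\text{and}\quad\Big\|\sum\sigma^\ell\Big\|_{L^r_s}\lesssim\|a\|_{\ell^r}\ \text{ if the supports are disjoint.}
\end{equation}
The first follows from the Besov embedding $B^s_{r,u}\subset L^r_s$. The second follows by complex interpolation for $\sum N_\ell^{s-\zeta}\sigma^\ell$ between the integer orders $\Re\zeta=0$ and $\Re\zeta=\lfloor s\rfloor+1$.

\subsection{The conditions $s>mn/r$ and $t\ge p$}
Let $|\xi^*|=m^{-1/2}$ and let $\sigma$ be smooth and supported near $(\xi^*,\dots,\xi^*)$. Test \eqref{E} on $f_i(x)=\phi(\varepsilon x)e(\xi^*\cdot x)$, where $\wh\phi\in C_c^\infty$, and let $\varepsilon\to0$. This gives $|\sigma(\xi^*,\dots,\xi^*)|\lesssim\|\sigma\|_{L^r_s}$, which forces $s>mn/r$.

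Next take $\sigma=1$ and $f_i=\sum_{\ell=1}^L2^{\ell n/p_i}\phi(2^\ell(x-x_\ell))$. Here $\phi\in C_c^\infty$ has many vanishing moments and the $x_\ell$ are far apart. We get $L^{1/t}\lesssim L^{1/p}$, so $t\ge p$.

\subsection{The case $p_1<u$}
Fix a real $\phi\in C_c^\infty(\{1<|\xi|<2\})$ with $\|\phi\|_2=1$ and $\int\phi=0$. Put
\[
\psi_N(\xi)=\phi(\xi)e^{-\pi iN|\xi|^2}\ \text{ if }r\ge2,\qquad \psi_N(\xi)=N^{n/2}\phi(N\xi)\ \text{ if }r<2,
\]
and $K_N=N^{n/2}\psi_N^\vee$. For $N\ge2N'\ge2$,
\[
\|\partial^\beta\psi_N\|_r\lesssim N^{|\beta|+\frac n2-\frac nu},\quad |K_N(x)|\lesssim\min\Big(\frac{1+|x|}N,\frac{N^D}{|x|^D}\Big),\quad |\langle\psi_N,\psi_{N'}\rangle|\lesssim N^{-D}.
\]
For $r\ge2$ these follow from stationary and nonstationary phase, and for $r<2$ they are immediate. Since $\|K_N\|_2^2=N^n$, we have $|K_N|\gtrsim1$ on a subset of $\{|x|\approx N\}$ of measure $\gtrsim N^n$.

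For $1\le\ell\le L$ and $i>k$, fix positive numbers $a_\ell,c_{i,\ell}$ and points $z_{i,\ell}\in5\Z^n$. Let $N_\ell=N^\ell$, where $N\to\infty$. For $i>k$ put
\[
\psi_{i,\ell}=N_\ell^{\frac n{p_i}-\frac n2}\psi_{N_\ell}(\cdot-z_{i,\ell}),\qquad \wh{f_i}=\sum_\ell c_{i,\ell}N_\ell^{\frac n2-\frac n{p_i}}\,\overline{\psi_{N_\ell}(\cdot-z_{i,\ell})} .
\]
The bounds above give $\sum_\ell|K_{N_\ell}|\lesssim1$ and $\|K_N\|_1\lesssim N^n$, and hence
\begin{equation}\label{test}
\|f_i\|_{p_i}\lesssim\|c_i\|_{\ell^{p_i}},\qquad\int\psi_{i,\ell}\wh{f_i}\to c_{i,\ell}\quad(N\to\infty).
\end{equation}
Fix $|\xi^*|=4m$. For $1\le i\le k$, let $\wh{f_i}\in C_c^\infty(B(\xi^*,3m))$ equal $1$ on $B(\xi^*,2m)$. Let $z_{0,\ell}=k\xi^*+\sum_{i>k}z_{i,\ell}$ and $\sigma=\sum_\ell\sigma^\ell$, where
\[
\sigma^\ell(\xi)=a_\ell N_\ell^{\frac n2-\frac np}\psi_{N_\ell}(\xi_1+\dots+\xi_m-z_{0,\ell})\prod_{i=2}^k\phi(\xi_i-\xi^*)^2\prod_{i>k}\psi_{i,\ell}(\xi_i).
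\]
Then $\|\partial^\beta\sigma^\ell\|_r\lesssim a_\ell N_\ell^{|\beta|-\kappa}$. On the support of $\sigma$ we have $\wh{f_1}(\xi_1)=1$, so
\[
T_\sigma(f_1,\dots,f_m)(x)=\sum_\ell a_\ell N_\ell^{-n/p}K_{N_\ell}(x)\,e(z_{0,\ell}\cdot x)\prod_{i>k}(c_{i,\ell}+o(1)).
\]
For large $N$, the $\ell$th term dominates on the set where $|x|\approx N_\ell$ and $|K_{N_\ell}|\gtrsim1$. So \eqref{E} implies
\begin{equation}\label{low}
\Big\|a\prod_{i>k}c_i\Big\|_{\ell^t}\lesssim A\prod_{i>k}\|c_i\|_{\ell^{p_i}},\qquad A=\limsup_{N\to\infty}\,\sup_j\|\sigma_j\|_{L^r_s}.
\end{equation}
If $s<\kappa$, then $A=0$, which is impossible.

Suppose $s=\kappa$ and put $1/q=1/t-1/\bar p$. If $1/q\le0$, then \eqref{T} holds already. Otherwise, optimizing over the $c_i$ in \eqref{low} gives $\|a\|_{\ell^q}\lesssim A$. Taking all $z_{i,\ell}=0$, we have $A\lesssim\|a\|_{\ell^u}$ by \eqref{sob}. Thus $q\ge u$, which is the first inequality in \eqref{T}.

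The second inequality is $s>mn/r$ if $k=m$. If $k<m$, let $z_\ell=(z_{i,\ell})_{i>k}$ run through an arbitrary finite subset of $(5\Z^n)^{m-k}$, and take
\[
a_\ell=(1+|z_\ell|)^{-(s-kn/r)} .
\]
The $\sigma^\ell$ now have disjoint supports, on which $|\xi|\approx1+|z_\ell|$. By \eqref{sob} and dilation,
\[
\|\sigma_j\|_{L^r_s}\lesssim2^{j(s-mn/r)}\Big(\sum_{1+|z_\ell|\approx2^j}a_\ell^r\Big)^{1/r}\lesssim1 .
\]
So $\sum(1+|z|)^{-q(s-kn/r)}$ converges over $(5\Z^n)^{m-k}$. This means $q(s-kn/r)>(m-k)n$, as required.

\subsection{The case $p_1\ge u$}
Here $\kappa/n=m/u-\min(1/p,1/u')$, and we must show $s>\kappa$. For $r\le2$ this follows from $s>mn/r$. Let $r>2$. By monotonicity in $s$ it suffices to exclude $s=\kappa$.

If $p>2$, then $k=0$. Take the $f_i$ above with $c_{i,\ell}=1$ and $z_{i,\ell}=0$, and let $\sigma=\sum_{\ell\le L}\prod_{i=1}^m\psi_{i,\ell}(\xi_i)$. By \eqref{sob}, $\|\sigma\|_{L^r_\kappa}\lesssim L^{1/2}$. The function $F=T_\sigma(f_1,\dots,f_m)$ has spectrum in a fixed ball, so $|F(0)|\lesssim\|F\|_{L^{p,\infty}}$. By \eqref{test}, $F(0)\to L$. Hence $L\lesssim L^{1/2+1/p}$, which is false.

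If $p\le2$, then $\kappa=\nu/2$, where $\nu=(m-1)n$. We use quadratic exponential sums of the kind studied by Hardy and Littlewood \cite{HL}. Let $\Gamma=\{y\in(\Z^n)^m:\sum y_i=0\}$, and identify $\Gamma$ with $\Z^\nu$. Take $0\le\varphi\in C_c^\infty(\R^{mn})$ with $\varphi(0)=1$, and put
\[
E_N(\xi)=N^{-\nu}\sum_{y\in\Gamma}\varphi(y/N)\,e(-\sqrt2|y|^2-y\cdot\xi).
\]
The bilinear form $2y\cdot h$ on $\Gamma$ has an invertible integer matrix $B$. Expanding the square and using Poisson summation,
\[
|E_N(\xi)|^2\lesssim N^{-\nu}\sum_{|h|\lesssim N}\big(1+N\operatorname{dist}(\sqrt2Bh,\Z^\nu)\big)^{-\nu-1}\lesssim N^{-\nu}.
\]
The last step holds because $\sqrt2$ is badly approximable, so the points $\sqrt2Bh$ are $c/N$-separated modulo $\Z^\nu$. In the same way $|\partial^\beta E_N|\lesssim N^{|\beta|-\kappa}$.

Choose $\wh\phi\in C_c^\infty(\R^n\setminus\{0\})$ whose integer translates sum to $1$. Then $\phi(0)=1$ and $\phi=0$ on $\Z^n\setminus\{0\}$. Let $\Theta\in C_c^\infty(\R^{mn}\setminus\{0\})$ equal $1$ on $(\operatorname{supp}\wh\phi\,)^m$. For $X$ much larger than $2^L$ put
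\[
\sigma=\Theta\sum_{\ell=1}^LE_{2^\ell},\qquad f(x)=\sum_{z\in\Z^n,\ |z|\le2X}e(\sqrt2|z|^2)\,\phi(x-z).
\]
Then $\|\sigma\|_{L^r_\kappa}\lesssim L^{1/2}$ and $\|f\|_{p_i}\lesssim X^{n/p_i}$. Let $x\in\Z^n$ with $|x|\le X$. For every $y$ occurring in $\sigma$,
\[
\prod_{i=1}^mf(x-y_i)=e\big(\sqrt2\,(m|x|^2+|y|^2)\big).
\]
So $F=T_\sigma(f,\dots,f)$ satisfies $|F(x)|\approx L$. Also $\|F\|_\infty\lesssim L$, and $F$ has spectrum in a fixed ball. By Bernstein's inequality, $|F|\gtrsim L$ on a set of measure $\gtrsim X^n$. Now \eqref{E} gives $L\lesssim L^{1/2}$, which is false. This finishes the proof of Theorem \ref{main}. \qed

\section{An application}

Let $a,b>0$ and $\sigma(\xi)=\psi(\xi)|\xi|^{-b}e^{i|\xi|^a}$ on $\R^{mn}$, where the smooth function $\psi$ is $0$ near the origin and $1$ for large $|\xi|$. The bilinear case is the example of \cite{GN}, where the critical boundary is left undecided. We have $|\partial^\beta\sigma_j|\lesssim2^{j(a|\beta|-b)}$, so $\sup_j\|\sigma_j\|_{L^r_{b/a}}<\infty$ for all $1<r<\infty$.

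Suppose that $\min(p_1,\dots,p_m)<2$ and
\[
\frac b{an}=\sum_{i=1}^m\max\Big(\frac1{p_i},\frac12\Big)-\frac12 .
\]
The right side exceeds $(m-k)/2$. So for large $r$ the second inequality in \eqref{T} follows from the first. By Theorem \ref{main}, $T_\sigma$ maps $H^{p_1}\times\dots\times H^{p_m}$ to $L^{p,t}$, where $1/t=1/2+\sum_{i\ge1,\ p_i>2}1/p_i$.

We do not claim that this $t$ is optimal for this particular symbol. For $m=2$ and $a\le1$, the strong type estimate is known from \cite{MT2}.

\end{document}
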